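\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\lm}{\lambda}
\newcommand{\mg}{\mathbb{G}}
\newcommand{\XB}{\mathit{XB}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\title{The Kernel of the Tutte Symmetric Function by Sliding Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Tutte symmetric function $\XB$ defines a linear map from combinations of labelled graphs to symmetric functions. Crew and Spirkl proved that its kernel is spanned by isomorphisms and the extensions of three modular relations.

We give a short proof of this theorem. After replacing each edge by ``edge minus nonedge'', the three relations delete a loop, delete a parallel edge, and slide one edge along another, while $\XB$ sends each basis element to a multiple of a single power sum. The theorem then follows from an induction with no linear combinations to keep track of. The same notation gives brief proofs of the characterization of all modular relations and of the relation attached to a two-edge-connected graph.
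\end{abstract}

\section{Introduction}

Stanley's \emph{chromatic symmetric function} $X_G$ \cite{stanley} is a generating function for the proper colorings of a graph $G$. His \emph{Tutte symmetric function} $\XB_G$ \cite{stanley2} counts all colorings, keeping track of the number of monochromatic edges; it determines both $X_G$ and the Tutte polynomial, and is equivalent to the $U$-polynomial \cite{noble}. A natural way to measure what these functions forget about a graph is to find all linear relations among their values.

For $X$, a four-term relation on a triangle was found by Guay-Paquet \cite{guay} and by Orellana and Scott \cite{ore}, and Penaguiao \cite{raul} showed that this relation and isomorphisms span the kernel. His method, which was later applied to a multisymmetric version of $X$ \cite{multi}, is to reduce every graph to a family whose images are linearly independent. Crew and Spirkl \cite{modular} used it to determine $\Ker(\XB)$. They rewrite a graph as a linear combination of star forests, using a characterization of these forests by vertex triples, a three-case analysis in which multi-edges may reappear, and a lexicographic order to ensure termination. They conclude by citing the fact that the chromatic symmetric functions of star forests form a basis \cite{cho}.

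In this paper, we keep Penaguiao's plan and Crew and Spirkl's choice of star forests, but work in a different basis of the space of graphs. In this basis each of the generating relations has just two terms (see Figure \ref{fig:slide}), so a reduction step turns one graph into one graph, and the sum of the endpoints of the edges visibly drops. The images of the star forests are nonzero multiples of distinct power sums, so their independence needs no further argument. The only outside fact we use is that the power sums are linearly independent.

The ingredients have precedents. The change of basis is the subgraph expansion of Whitney \cite{whitney} and of Fortuin and Kasteleyn \cite{fk}, which also underlies Stanley's power-sum formulas \cite{stanley, stanley2}. Rewriting graphs as monomials in their edges is a standard device (see e.g.\ \cite{meszaros}). At $t=1$, our two-term relations are those of the known presentation of the semilattice of set partitions \cite{fitz}. The triangular relation is written as an equality of two differences in \cite[Proposition 9.13]{loopy}, and sliding all edges off one endpoint of an edge is the near-contraction of \cite{marked}. What we add is the observation that, taken together, these ideas make the kernel theorem almost immediate.

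Section 2 fixes notation. In Section 3 we view graphs as polynomials and compute $\XB$ in the new basis, and in Section 4 we prove the kernel theorem (Theorem \ref{thm:ker}). Its proof consists of Lemma \ref{lem:eval}, Lemma \ref{lem:slide}, and two closing paragraphs. We also reprove the other two theorems of \cite{modular} (Theorems \ref{thm:mod} and \ref{thm:twocon} below); neither is needed for the kernel.

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=1.5]
  \node[label=below:{$j$}, fill=black, circle] at (0,0) (a) {};
  \node[label=below:{$k$}, fill=black, circle] at (1,0) (b) {};
  \node[label=above:{$i$}, fill=black, circle] at (0.5,0.866) (c) {};
  \draw[thick, dashed] (a) -- (b);
  \draw[thick, dashed] (c) -- (b);
  \node at (2,0.45) {$\equiv$};
  \node[label=below:{$j$}, fill=black, circle] at (3,0) (d) {};
  \node[label=below:{$k$}, fill=black, circle] at (4,0) (e) {};
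  \node[label=above:{$i$}, fill=black, circle] at (3.5,0.866) (f) {};
  \draw[thick, dashed] (d) -- (e);
  \draw[thick, dashed] (f) -- (d);
\end{tikzpicture}
\end{center}
\caption{The triangular relation as a slide of $ik$ along $jk$. A dashed edge means ``edge minus nonedge''.}
\label{fig:slide}
\end{figure}

\section{Background}

\subsection{Basics of Partitions and Symmetric Functions}

For a partition $\lm = (\lm_1,\dots,\lm_k)$, we write $|\lm|$ for the sum of its parts and $l(\lm) = k$ for their number. Let $\Lambda$ be the algebra of symmetric functions over $\mathbb{C}$ in $x_1,x_2,\dots$. The \emph{power sums}
$$
p_\lm = \prod_{r=1}^{l(\lm)} \left(x_1^{\lm_r} + x_2^{\lm_r} + \cdots\right)
$$
are linearly independent over $\mathbb{C}$ \cite[Corollary 7.7.2]{stanleybook}. Comparing coefficients of each power of $t$ shows that they are also linearly independent over $\mathbb{C}[t]$ in $\Lambda[t]$.

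\subsection{Basics of Graphs and Colorings}

Every \emph{graph} $G$ in this paper has vertex set $[n] = \{1,\dots,n\}$ for some $n \geq 1$, and a finite multiset $E(G)$ of edges $ij = ji$. Loops and parallel edges are allowed, and $G$ is \emph{simple} if it has neither. We write $\lm(G)$ for the partition of $n$ that lists the numbers of vertices in the components of $G$.

A \emph{star} is a tree in which some vertex is adjacent to all the others (a single vertex counts), and a \emph{star forest} is a graph whose components are stars. For each nonempty partition $\lm$ we fix a star forest $S_\lm$ with $\lm(S_\lm) = \lm$. It has $|\lm| - l(\lm)$ edges, and every star forest is isomorphic to one of the $S_\lm$.

A \emph{coloring} of $[n]$ is any map $\kappa$ from $[n]$ to the positive integers. Let $x_\kappa = x_{\kappa(1)} \cdots x_{\kappa(n)}$, and let $e_G(\kappa)$ count the edges $ij$ of $G$ with $\kappa(i) = \kappa(j)$. The \emph{Tutte symmetric function} of $G$ is
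$$
\XB_G = \sum_{\kappa} (1+t)^{e_G(\kappa)} x_\kappa.
$$
Let $\mg[t]$ be the free $\mathbb{C}[t]$-module on the set of all graphs, and extend $G \mapsto \XB_G$ to a linear map $\XB: \mg[t] \to \Lambda[t]$. All spans and linear combinations below are over $\mathbb{C}[t]$.

\section{Modular Relations of the Tutte Symmetric Function as Polynomials}

We begin with the notion of a local relation from \cite{modular}.

\begin{definition}
Let $L \in \mg[t]$ be a combination of graphs on $[n]$, and let $G$ be a graph on $[N]$ with $N \geq n$. The \emph{extension} $\Ext(L;G)$ is obtained from $L$ by replacing each graph $H$ with the graph on $[N]$ that has the edges of both $G$ and $H$, multiplicities being added. We call $L$ a \emph{modular relation} if all of its extensions lie in $\Ker(\XB)$.
\end{definition}

Take commuting variables $z_{ij} = z_{ji}$, and identify a graph $G$ on $[n]$ with the monomial $z^G = \prod_{ij \in E(G)} z_{ij}$. The span of the graphs on $[n]$ becomes the polynomial ring
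$$
A_n = \mathbb{C}[t][\,z_{ij} : 1 \leq i \leq j \leq n\,],
$$
and $\mg[t]$ is the direct sum of the $A_n$. Extension is now multiplication\footnote{This product superimposes graphs on a common vertex set. It is not the disjoint-union product of the Hopf algebra of graphs, which we do not use.}: $\Ext(L;G)$ is the product $L z^G$, taken in $A_N$. Relabelling by a permutation $\sigma$ of $[n]$ is the ring automorphism of $A_n$ given by $z_{ij} \mapsto z_{\sigma(i)\sigma(j)}$.

Our change of basis is
$$
y_{ij} = z_{ij} - 1, \qquad\qquad y^F = \prod_{ij \in E(F)} y_{ij}.
$$
As $F$ ranges over the graphs on $[n]$, the $y^F$ are all the monomials in the $y_{ij}$, so they form a basis of $A_n$. For $f \in A_n$ and a coloring $\kappa$ of $[n]$, let $f(\kappa) \in \mathbb{C}[t]$ be the value of $f$ at
$$
y_{ij} = \begin{cases} t & \text{if } \kappa(i) = \kappa(j), \\ 0 & \text{otherwise.} \end{cases}
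$$

\begin{lemma}\label{lem:eval}
For every $f \in A_n$ and every graph $F$,
$$
\XB(f) = \sum_\kappa f(\kappa)\, x_\kappa \qquad \text{and} \qquad \XB(y^F) = t^{|E(F)|}\, p_{\lm(F)}.
$$
\end{lemma}

\begin{proof}
The first formula is linear in $f$, and for $f = z^G$ it is the definition of $\XB_G$. For the second, $y^F(\kappa)$ equals $t^{|E(F)|}$ if $\kappa$ is constant on each component of $F$, and $0$ otherwise. The sum of $x_\kappa$ over the colorings that are constant on components is $p_{\lm(F)}$.
\end{proof}

This lemma is all that the kernel theorem requires. Before going on, we note that it also gives the characterization of modular relations. Since $L(\kappa)$ depends only on the partition $\pi$ of $[n]$ into color classes, and is the quantity called $B(L;\pi)$ in \cite{modular}, the statement is as follows.

\begin{theorem}[\cite{modular}, Theorem 4]\label{thm:mod}
An element $L \in A_n$ is a modular relation if and only if $L(\kappa) = 0$ for every coloring $\kappa$ of $[n]$.
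\end{theorem}

\begin{proof}
If $L$ vanishes at every coloring, then so does each $Lz^G$, and Lemma \ref{lem:eval} gives $\XB(Lz^G) = 0$. Conversely, if $L$ is modular, then $\XB(Lf) = 0$ for all $f \in A_n$ by linearity. Given $\kappa$, take
$$
f = \prod_{\substack{i<j \\ \kappa(i) = \kappa(j)}} y_{ij} \prod_{\substack{i<j \\ \kappa(i) \neq \kappa(j)}} (t - y_{ij}).
$$
This equals $t^{\binom{n}{2}}$ at the colorings $\kappa'$ with the same color classes as $\kappa$, and vanishes at all others. Hence $0 = \XB(Lf) = t^{\binom{n}{2}} L(\kappa) \sum_{\kappa'} x_{\kappa'}$, and so $L(\kappa) = 0$.
\end{proof}

\section{Generating the Kernel of $\XB$}

We now recall the generators given in \cite{modular}, writing each graph as its monomial.

\begin{definition}
Define elements of $A_1$, $A_2$ and $A_3$ respectively by
\begin{align*}
\ell_{loop} &= z_{11} - (t+1), \\
\ell_{multi} &= z_{12}^2 - (t+2)z_{12} + (t+1), \\
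\ell_{os+} &= z_{12}z_{23} + z_{13} - z_{12} - z_{13}z_{23}.
\end{align*}
Let $T_{loop}$, $T_{multi}$ and $T_{os+}$ be the sets of their extensions, and let $T_{iso}$ be the set of differences $G - H$ of isomorphic graphs. Let $K$ be the span of $T_{iso} \cup T_{loop} \cup T_{multi} \cup T_{os+}$, and write $f \equiv g$ when $f - g \in K$.
\end{definition}

Substituting $z_{ij} = 1 + y_{ij}$ gives
\begin{equation}\label{eq:factor}
\ell_{loop} = y_{11} - t, \qquad \ell_{multi} = y_{12}(y_{12} - t), \qquad \ell_{os+} = y_{23}(y_{12} - y_{13}).
\end{equation}
By linearity, $K$ contains every multiple of these three polynomials, and $f \equiv \sigma(f)$ for every $f \in A_n$ and every relabelling $\sigma$. Thus $K$ also contains every multiple of a relabelled copy of one of them. In other words, for all $f \in A_n$ and distinct $i,j,k \in [n]$,
\begin{equation}\label{eq:moves}
f\,y_{ii} \equiv t f, \qquad\quad f\,y_{ij}^2 \equiv t f\,y_{ij}, \qquad\quad f\,y_{jk}\,y_{ik} \equiv f\,y_{jk}\,y_{ij}.
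\end{equation}
So in a monomial $y^F$ we may trade a loop or a repeated edge for a factor of $t$, and we may slide an edge $ik$ along an edge $jk$ to the position $ij$.

\begin{lemma}\label{lem:slide}
For every graph $F$ there are an integer $a \geq 0$ and a partition $\lm$ such that $y^F \equiv t^a y^{S_\lm}$.
\end{lemma}

\begin{proof}
We use induction on the sum of $i+j$ over all edges $ij$ of $F$. If $F$ has a loop or a repeated edge, trade it for a factor of $t$. If $F$ is simple and has distinct edges $jk$ and $ik$ with $j < k$, slide $ik$ to $ij$. Either move lowers the sum, so we are done by \eqref{eq:moves} and induction.

Otherwise, $F$ is simple and the larger endpoint of every edge has degree one. Then a vertex of degree at least two is adjacent only to vertices of degree one, so every component of $F$ is a star. Some relabelling therefore takes $F$ to an $S_\lm$, and $y^F \equiv y^{S_\lm}$.
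\end{proof}

\begin{theorem}[\cite{modular}, Theorem 12]\label{thm:ker}
The kernel of $\XB: \mg[t] \to \Lambda[t]$ is spanned by $T_{iso} \cup T_{loop} \cup T_{multi} \cup T_{os+}$. That is, $\Ker(\XB) = K$.
\end{theorem}

\begin{proof}
The polynomials in \eqref{eq:factor} vanish at every coloring $\kappa$: we always have $y_{11} = t$ and $y_{12} \in \{0,t\}$, while $y_{23} = 0$ if $\kappa(2) \neq \kappa(3)$ and $y_{12} = y_{13}$ if $\kappa(2) = \kappa(3)$. By Lemma \ref{lem:eval}, their multiples lie in $\Ker(\XB)$. As isomorphic graphs have the same Tutte symmetric function, $K \subseteq \Ker(\XB)$.

Conversely, let $L \in \Ker(\XB)$. Expanding $L$ in the basis $y^F$ and applying Lemma \ref{lem:slide} to each term gives $L \equiv \sum_\lm c_\lm y^{S_\lm}$, a finite sum with $c_\lm \in \mathbb{C}[t]$. Since $\XB$ vanishes on $K$, Lemma \ref{lem:eval} yields
$$
0 = \XB(L) = \sum_\lm c_\lm\, t^{|\lm| - l(\lm)}\, p_\lm.
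$$
The power sums are linearly independent, so every $c_\lm$ is zero, and $L \in K$.
\end{proof}

The same computation, applied to an arbitrary $L \in \mg[t]$, identifies the image.

\begin{cor}
The image of $\XB$ is the free $\mathbb{C}[t]$-module with basis $t^{|\lm| - l(\lm)}p_\lm$, where $\lm$ ranges over the nonempty partitions.
\end{cor}

We close with the relation that Crew and Spirkl attach to a \emph{two-edge-connected} graph, meaning one that is connected and stays connected when any one edge is deleted. It extends the cycle relation of Dahlberg and van Willigenburg \cite{dahl}. In the statement, parallel edges are regarded as distinct, and a set of edges stands for the corresponding spanning subgraph.

\begin{theorem}[\cite{modular}, Theorem 13]\label{thm:twocon}
If $e$ and $e'$ are edges, possibly equal, of a two-edge-connected graph $G$, then
$$
\sum_{\substack{S \subseteq E(G) \\ e \in S}} (-1)^{|S|} S + (1+t) \sum_{\substack{S \subseteq E(G) \\ e' \notin S}} (-1)^{|S|} S
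$$
is a modular relation.
\end{theorem}

\begin{proof}
With $m = |E(G)|$, the two sums factor, and the expression equals $(-1)^m\big(z_e\, y^{G-e} - (1+t)\,y^{G-e'}\big)$. At a nonconstant coloring both terms in the bracket vanish, because $G-e$ and $G-e'$ are connected. At a constant coloring both equal $(1+t)t^{m-1}$ and cancel. Now apply Theorem \ref{thm:mod}.
\end{proof}

\end{document}
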